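\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=2.54cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nV}{\nabla_{V}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}}

\begin{document}
\title[Endpoint Riesz transform bounds]{Endpoint Riesz transform bounds for Schr\"odinger operators on manifolds without Poincar\'e inequalities}
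\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
We characterise the $L^p$ gradient estimate for a heat semigroup, when $p>2$, by a Riesz transform bound at the same exponent. The operators are $H=\Delta+V$, with any non-negative locally integrable potential, on complete manifolds with volume doubling and a Gaussian heat kernel upper bound. No Poincar\'e inequality or curvature bound is assumed. We prove that the gradient estimate holds if and only if the Riesz transform maps the Lorentz space $L^{p,1}$ into $L^p$. We also characterise restricted weak type $(p,p)$, and show that the Lorentz index $1$ cannot be increased for any $p>2$. The proof combines a Poincar\'e inequality modulo finitely many constants with a cancellation bound for the resulting step functions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We consider Schr\"odinger operators $H=\Delta+V$ on a complete, connected, non-compact Riemannian manifold $M$. The measure $\mu$ has a smooth positive density, $\Delta\geq0$ is the associated Laplacian, and $V\in L^1_{\mathrm{loc}}$ is non-negative. More precisely, $H$ is defined by the form
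\[
\fh(f,g):=\int_M\nV f\cdot\nV g\,d\mu,\qquad \nV f:=(\nabla f,V^{1/2}f),
\]
on $\cV:=\{f\in W^{1,2}(M):V^{1/2}f\in L^2\}$. The Riesz transform $R_H:=\nV H^{-1/2}$ is an isometry on $L^2$, and we write $(R_p)$ for its $L^p$-boundedness. By analyticity, $(R_p)$ implies the gradient estimate
\begin{equation}\tag{$G_p$}
\|\sqrt t\,\nV e^{-tH}f\|_p\lesssim\|f\|_p\qquad(t>0).
\end{equation}
We assume throughout that $\mu$ and the kernel $p_t$ of $e^{-t\Delta}$ satisfy
\begin{gather}
\mu(B(x,2r))\leq C\mu(B(x,r)),\tag{D}\\
p_t(x,y)\leq C\mu(B(x,\sqrt t))^{-1}e^{-c\,d(x,y)^2/t}\tag{UE}
\end{gather}
for all $x,y\in M$ and $r,t>0$.

The case $V\equiv0$ has a long history. Coulhon--Duong \cite{CD} deduced $(R_p)$ for $p\in(1,2]$ from (D) and (UE), and Chen--Jiang--Li--Li \cite{CJLL} recently removed both assumptions. For $p>2$, Auscher--Coulhon--Duong--Hofmann \cite{ACDH} proved that $(G_p)$ implies $(R_q)$ for $q\in(2,p)$, under (D) and the scale-invariant $L^2$-Poincar\'e inequality. Bernicot--Frey \cite{BF} weakened the Poincar\'e assumption. Very recently, Chen--Duong--Li--Yan \cite{CDLY} derived Riesz transform bounds above $2$ from a semigroup gradient estimate on arbitrary complete manifolds.

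Our concern is the endpoint problem of what $(G_p)$ implies at the exponent $p$ itself. Under (D) and the Poincar\'e inequality, Coulhon--Jiang--Koskela--Sikora \cite{CJKS} showed that $(G_p)$ and $(R_p)$ are equivalent. Jiang \cite{Jiang} obtained the same under (D), (UE) and a Poincar\'e inequality outside a compact set, for $p$ below the lower or above the upper volume growth exponent. He asked what happens in between, and in general \cite[Question~1.1 and Section~1.4]{Jiang}.

In those positive results $(G_p)$ improves to $(G_{p+\eps})$, so no true endpoint occurs. One does occur on the connected sum $\R^n\#\R^n$, $n\geq3$, where $(R_n)$ fails \cite{CCH} but the gradient estimate persists at $p=n$ (see Sharma--Sikora \cite{SS}). For such manifolds with Euclidean ends, He \cite{He1} proved boundedness on the Lorentz space $L^{n,1}$. He also obtained a Lorentz endpoint \cite{He2} for Carron's theorem \cite{Carron} on quadratic curvature decay. These are the closest results to ours that we know, and they depend on the specific geometry at infinity.

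We settle the endpoint problem under (D) and (UE) alone. Let $E$ denote either $L^p$ or $L^{p,\infty}$. For a ball $B$ with centre $x_B$ and radius $r_B$, we set $\|X\|_B:=\mu(B)^{-1/p}\|\one_BX\|_E$. Our main result is the following.

\begin{thm}\label{main}
Suppose that \textup{(D)} and \textup{(UE)} hold. If $p\in(2,\infty)$ and $E\in\{L^p,L^{p,\infty}\}$, then the following are equivalent:
\begin{enumerate}
\item $\|R_Hf\|_E\lesssim\|f\|_{L^{p,1}}$ for all $f\in L^{p,1}\cap L^2$;
\item $\|\sqrt t\,\nV e^{-tH}f\|_E\lesssim\|f\|_p$ for all $t>0$ and $f\in L^p\cap L^2$;
\item $\|\nV h\|_B\lesssim r_B^{-1}\fint_{2B}|h|$ for all balls $B$ and all $h\in\cV$ with $Hh=0$ weakly in $2B$.
\end{enumerate}
In particular, $(G_p)$ holds if and only if $R_H$ is bounded from $L^{p,1}$ to $L^p$.
\end{thm}

The new assertion is that (ii) or (iii) implies (i). The equivalence of (ii) and (iii) is due to \cite{CJKS} when $V\equiv0$ and $E=L^p$, under a local Poincar\'e inequality. The next result shows that (i) is optimal for every $p>2$. For integer $p$, such examples are contained in \cite{He1}.

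\begin{prop}\label{sharp}
Let $p\in(2,\infty)$, $M=\R$, $d\mu=(1+x^2)^{(p-1)/2}dx$ and $V\equiv0$. Then \textup{(D)}, \textup{(UE)} and $(G_p)$ hold, but $R_H$ is not bounded from $L^{p,q}$ to $L^{p,\infty}$ for any $q>1$.
\end{prop}

Condition (iii) is local, which leads to the following geometric criterion.

\begin{cor}\label{curv}
Suppose that \textup{(D)} and \textup{(UE)} hold, $V\equiv0$, and $\mu$ is the Riemannian measure. Let $p$ and $E$ be as above, and let $\rho>0$ be a $1$-Lipschitz function with $\mathrm{Ric}\geq-C\rho^{-2}$. If $\|1/\rho\|_B\lesssim1/r_B$ for all balls $B$, then $R_H$ is bounded from $L^{p,1}$ to $E$.
\end{cor}

Quadratic curvature decay is the case $\rho=1+d(\cdot,x_0)$. The corollary also allows $\rho$ to stay bounded along an unbounded set, as it does when infinitely many identical necks join two sheets.

Let us describe the method. The usual proofs for $p>2$ subtract the mean of a function on a ball. They need a Poincar\'e inequality to control the difference and a conservation property to discard the mean. Dumont--Morris \cite[Section~5.2]{DM} treat Schr\"odinger operators on $\R^n$, where conservation fails. Their idea is to keep the mean, prove a \emph{cancellation bound} for the gradient of the regularised constant, and pay for the size of the mean with the Fefferman--Phong inequality.

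We apply this idea when the Poincar\'e inequality fails as well. On each ball, a function is still close to a step function with a bounded number of values (Proposition~\ref{clusters}). We keep the steps and prove a cancellation bound for them (Lemma~\ref{cancel}). There is no Fefferman--Phong inequality to pay for their heights, so we count instead. We cut the function into $N$ layers of scales, each with square function $N^{-\beta}$, where $\frac1p<\beta<\frac12$. The cancellation bound controls any step whose support has already occurred in an earlier layer, and only boundedly many layers bring a new support. Those layers cost $N^{1/p-\beta}$ times the constant being estimated, which can be absorbed. This use of $p>2$ is familiar from L\'epingle's inequality \cite{Lep}. We do not address whether (D) and (UE) can be removed at the endpoint.

Section~\ref{sec:prelim} contains the preliminaries, Section~\ref{sec:weak} the estimates for weak solutions, and Section~\ref{sec:poincare} the substitute for the Poincar\'e inequality. Theorem~\ref{main} is proved in Section~\ref{sec:riesz}, and Proposition~\ref{sharp} and Corollary~\ref{curv} in Section~\ref{sec:examples}.

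\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and function spaces}
Functions are real-valued and pointwise statements hold almost everywhere. Implicit constants depend only on $p$ and the constants in the hypotheses. Further dependence is shown by subscripts. The uncentred Hardy--Littlewood maximal operator is denoted by $\cM$. The space $E$ has the Fatou property, its quasinorm is equivalent to a norm, and
\begin{equation}\label{upper}
\Big\|\sup_j|f_j|\Big\|_E^p\leq\sum_j\|f_j\|_E^p .
\end{equation}
Up to a constant, the same bound holds for $\sum_j|f_j|$ when the supports have bounded overlap.

Condition (D) implies that $\mu(M)=\infty$, so $H$ is injective. Under (D), condition (UE) is equivalent to the relative Faber--Krahn inequality (see \cite[Chapter~15]{Gri} and \cite[Chapter~5]{SC}): there is $\alpha>0$ such that
\begin{equation}\label{FK}
\|w\|_2^2\lesssim r_B^2\Big(\frac{\mu(\{w\neq0\})}{\mu(B)}\Big)^{\alpha}\|\nabla w\|_2^2
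\end{equation}
for all balls $B$ and all $w\in W^{1,2}(M)$ vanishing outside $B$.

We call $h\in\cV$ a \emph{weak solution} in $B$ if $\fh(h,g)=0$ for all $g\in\cV$ with compact support in $B$. Let $\cV_0(B)$ consist of the elements of $\cV$ that vanish outside $B$. By \eqref{FK}, it is a Hilbert space for $\fh$. Given a ball $Q$ and $w\in\cV$, let $\Pi_Qw$ be the unique $b\in\cV_0(4Q)$ that minimises $\|\nV(w-b)\|_2$. Then $w-\Pi_Qw$ is a weak solution in $4Q$, and
\begin{equation}\label{proj}
\|\nV\Pi_Qw\|_2^2=\fh(w,\Pi_Qw),\qquad \|w-\Pi_Qw\|_\infty\leq\|w\|_\infty .
\end{equation}
The inequality holds because truncating $w-\Pi_Qw$ at $\pm\|w\|_\infty$ does not increase its energy.

\subsection{Scale functions}
A \emph{scale function} is a $1$-Lipschitz function $\rho:M\to[0,\infty)$. For $\eps\in(0,\frac1{100}]$, choose a maximal disjoint family of balls $B(x,\eps\rho(x)/3)$ with $\rho(x)>0$, and let $\cW(\rho,\eps)$ consist of their triples. These balls $Q$ cover $\{\rho>0\}$ and have $r_Q=\eps\rho(x_Q)$. Moreover, $\rho\simeq\rho(x_Q)$ on $8Q$, and the balls $8Q$ have bounded overlap, uniformly in $\eps$. We write $\cW(\rho):=\cW(\rho,\frac1{100})$.

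\subsection{Functional calculus}
The semigroup $e^{-tH}$ is dominated by $e^{-t\Delta}$. Hence the kernels of $e^{-tH}$ and $tHe^{-tH}$ satisfy the bound in (UE) \cite{Dav}. Also, $\cos(t\sqrt H)$ propagates supports at speed at most one \cite[Section~3]{CS}.

Let $\cP$ be the class of even real Schwartz functions with Fourier transform supported in $[-\frac14,\frac14]$. If $\phi\in\cP$, then $z^2\phi\in\cP$, and if also $\phi(0)=0$, then $z^{-2}\phi\in\cP$. The operator $\phi_t:=\phi(t\sqrt H)$ has a kernel satisfying
\begin{equation}\label{kernel}
|\phi_t(x,y)|\leq C_\phi\,\mu(B(x,t))^{-1}\one_{\{d(x,y)\leq t/4\}}.
\end{equation}
The support property follows from Fourier inversion. For the size, factor out $(1+t^2H)^{-m}$ on both sides of $\phi_t$, and note that $\mu(B(\cdot,t))^{1/2}(1+t^2H)^{-m}$ maps $L^2$ to $L^\infty$, uniformly in $t$, for large $m$.

We fix $\psi\in\cP$ with $\psi^2\in\cP$, $\psi(0)=0$ and $\int_0^\infty\psi^2\frac{dt}t=1$. The function $\varphi(z):=\int_{|z|}^\infty\psi^2\frac{dt}t$ belongs to $\cP$, since $\varphi'=-\psi^2/z$. With $\varphi_0=I$, we have
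\begin{equation}\label{repro}
\varphi_a-\varphi_b=\int_a^b\psi_t^2\,\frac{dt}t\qquad(0\leq a<b).
\end{equation}

\begin{lem}\label{local}
Let $B$ be a ball of radius $r$, let $w\in\cV$, and let $\phi\in\{\psi,\psi^2\}$. The following properties hold:
\begin{enumerate}
\item $\int_0^r\int_B|t^{-1}\phi_tw|^2\,\frac{d\mu\,dt}t\lesssim\int_{2B}|\nV w|^2$;
\item $\|r^{-1}\phi_rw\|_{L^\infty(B)}\lesssim(\fint_{2B}|\nV w|^2)^{1/2}$;
\item if $w$ is a weak solution in $2B$ and $t\leq r$, then $\varphi_tw=w$ on $\frac32B$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\phi^0:=z^{-2}\phi$. For $g\in L^2$, we have
\begin{equation}\label{pair}
\langle t^{-1}\phi_tw,g\rangle=\langle\nV w,\,t\nV\phi^0_tg\rangle .
\end{equation}
If $g$ is supported in $B$ and $t\leq r$, then $\nV w$ can be replaced by $\one_{2B}\nV w$. Thus, on $B$,
\[
t^{-1}\phi_tw=(z\phi^0)(t\sqrt H)R_H^*(\one_{2B}\nV w),
\]
and (i) follows from the spectral theorem. For such $g$, \eqref{kernel} also gives $\|r\nV\phi_r^0g\|_2^2=\langle\phi_rg,\phi_r^0g\rangle\lesssim\|g\|_1^2/\mu(B)$, which proves (ii). In (iii), the right-hand side of \eqref{pair} vanishes when $g$ is supported in $\frac32B$, and we apply \eqref{repro}.
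\end{proof}

\subsection{Tents and Carleson measures}
Following Coifman--Meyer--Stein \cite{CMS}, the tent over an open set $O$ of finite measure is $\widehat O:=\{(y,t):0<t\leq d(y,O^c)\}$. For $F\in L^2(\frac{d\mu\,dt}t)$ vanishing when $t$ is outside a compact subset of $(0,\infty)$, we define
\[
\|F\|_\cC^2:=\sup_B\frac1{\mu(B)}\int_0^{r_B}\!\!\int_B|F|^2\,\frac{d\mu\,dt}t,\qquad
\cS F:=\int_0^\infty\psi_tF(\cdot,t)\,dt\in\mathsf D(H).
\]

\begin{lem}\label{tent}
Let $\|F\|_\cC\leq1$ and let $\rho$ be a scale function. The following properties hold:
\begin{enumerate}
\item $\|\nV\cS F\|_2^2\lesssim\iint|F|^2\frac{d\mu\,dt}t$, and this integral is $\lesssim\mu(O)$ if $F$ vanishes outside $\widehat O$;
\item if $F(y,t)=0$ unless $t\leq2\rho(y)$, then $|\cS F|\lesssim\rho$;
\item if $F(y,t)=0$ unless $t>\rho(y)$, then $|H\cS F|\lesssim1/\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
The first bound in (i) is dual to a quadratic estimate for $H$. For the second, cover $\widehat O$ by the boxes $200Q\times(0,200r_Q]$ with $Q\in\cW(d(\cdot,O^c))$.

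Next, \eqref{kernel} shows that $\int_\tau^{2\tau}|\phi_tF(\cdot,t)|\frac{dt}t\lesssim1$ for all $\tau>0$ and $\phi\in\{\psi,z^2\psi\}$. Only the scales $t\leq4\rho(x)$ contribute at $x$ in (ii), and only the scales $t\geq\rho(x)/2$ contribute in (iii). Both bounds follow by summing a geometric series.
\end{proof}

\section{Properties of weak solutions}\label{sec:weak}

We first extend condition (iii) of Theorem~\ref{main} to equations with a bounded right-hand side.

\begin{lem}\label{LG}
Suppose that Theorem~\textup{\ref{main}.(iii)} holds. If $w\in\mathsf D(H)$ and $B$ is a ball of radius $r$, then
\[
\|\nV w\|_B\lesssim r^{-1}\fint_{2B}|w|+r\|Hw\|_{L^\infty(2B)}.
\]
\end{lem}
\begin{proof}
We may assume that $\|Hw\|_{L^\infty(2B)}=1$. Let $r_k:=8^{-k}r$. For $k\geq1$, take the balls $B'$ of radius $r_k$ centred on a maximal $r_k$-separated subset of $B$, and partition $B$ into cells, one inside each $B'$. For $k=0$, take $B'=B$.

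Let $b_{B'}\in\cV_0(2B')$ satisfy $\fh(b_{B'},g)=\int gHw$ for all $g\in\cV_0(2B')$. By \eqref{FK},
\[
\fint_{2B'}|b_{B'}|^2\lesssim r_k^2\fint_{2B'}|\nV b_{B'}|^2\lesssim r_k^4 .
\]
Define $X_k:=\nV(w-b_{B'})$ on the cell of $B'$. Then $X_k\to\nV w$ in $L^2(B)$, and the hypothesis gives $\|X_0\|_B\lesssim r^{-1}\fint_{2B}|w|+r$.

If a ball $B''$ of generation $k+1$ meets a ball $B'$ of generation $k$, then $2B''\subseteq2B'$. Hence $b_{B'}-b_{B''}$ is a weak solution in $2B''$, and $\|\nV(b_{B'}-b_{B''})\|_{B''}\lesssim r_k$. Each $B''$ meets boundedly many $B'$, so \eqref{upper} yields $\|X_{k+1}-X_k\|_B\lesssim r_k$. It remains to sum over $k$.
\end{proof}

\begin{prop}\label{easy}
In Theorem~\textup{\ref{main}}, conditions \textup{(ii)} and \textup{(iii)} are equivalent, and \textup{(i)} implies both.
\end{prop}
\begin{proof}
Assume (iii), and let $w=e^{-tH}f$. If $r_B=\sqrt t$, then the Gaussian bounds give $|w|+t|Hw|\lesssim\inf_B\cM f$ on $2B$. We apply Lemma~\ref{LG} and sum over a covering with bounded overlap to obtain (ii).

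Conversely, each of (i) and (ii) implies that
\begin{equation}\label{res}
\|r\nV(1+r^2H)^{-1}g\|_E\lesssim\|g\|_{L^{p,1}}\qquad(r>0).
\end{equation}
For (ii), use the Laplace transform. For (i), note that $r\sqrt H(1+r^2H)^{-1}$ is uniformly bounded on $L^q$ for $q\in(1,\infty)$, and hence on $L^{p,1}$.

Now let $h$ be a weak solution in $2B$ and $r=r_B$. By Lemma~\ref{local}.(iii), we have $h=(1+r^2H)^{-1}g$ on $\frac32B$, where $g:=((1+z^2)\varphi)_r(\one_{2B}h)$. Since $|g|\lesssim\one_{3B}\fint_{2B}|h|$, condition (iii) follows from \eqref{res}.
\end{proof}

\section{A Poincar\'e inequality modulo finitely many constants}\label{sec:poincare}

This section uses only (D) and \eqref{FK}. A related inequality with several medians was proved for varifolds by Menne \cite{Menne}. We begin by combining De Giorgi's iteration with Maz'ya's truncation method.

\begin{lem}\label{small}
There is $\eta\in(0,1)$ with the following property. If $w\in W^{1,2}(2B)$ is non-negative and $\mu(2B\cap\{w>0\})\leq\eta\mu(2B)$, then $\int_Bw^2\leq16r_B^2\int_{2B}|\nabla w|^2$.
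\end{lem}
\begin{proof}
Fix $\lambda>0$. For $k\geq0$, let $B_k:=(1+2^{-k})B$, $\lambda_k:=(2-2^{-k})\lambda$, and
\[
a_k:=\frac{\mu(B_k\cap\{w>\lambda_k\})}{\mu(2B)},\qquad
b:=\frac{r_B^2}{\lambda^2\mu(2B)}\int_{2B\cap\{\lambda<w<2\lambda\}}|\nabla w|^2 .
\]
Take a cut-off $\chi_k$ supported in $B_k$ and equal to $1$ on $B_{k+1}$, with $|\nabla\chi_k|\lesssim2^k/r_B$. Applying \eqref{FK} to $\chi_k\min\{1,(w-\lambda_k)_+/(\lambda_{k+1}-\lambda_k)\}$ gives
\[
a_{k+1}\leq C4^ka_k^\alpha(a_k+b).
\]
The sequence $(a_k)$ is non-increasing and $a_0\leq\eta$. If $a_k>b$ for all $k$, then $a_{k+1}\leq2C4^ka_k^{1+\alpha}$, so $a_k\to0$ provided $\eta$ is small enough. In either case $\lim a_k\leq b$, and therefore $\mu(B\cap\{w\geq2\lambda\})\leq b\mu(2B)$. We multiply by $16\lambda^2$ and sum over $\lambda\in2^{\mathbb Z}$.
\end{proof}

We fix this $\eta$ and set $n_0:=\lfloor1/\eta\rfloor$. It is essential below that $n_0$ does not depend on $m$.

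\begin{prop}\label{clusters}
For each $m\geq1$, there is $C_m>0$ with the following property. If $v\in W^{1,2}(4B;\R^m)$ and $\lambda:=C_mr_B(\fint_{4B}|\nabla v|^2)^{1/2}$, then there is a non-empty set $Z\subset\R^m$ of at most $n_0$ points such that:
\begin{enumerate}
\item $\fint_B\dist(v,Z)\leq\lambda$;
\item $\mu(4B\cap\{|v-z|\leq\lambda\})\geq\eta\mu(4B)$ for all $z\in Z$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $v$ is not constant. Let $\ell:=Ar_B(\fint_{4B}|\nabla v|^2)^{1/2}$, where $A\geq1$ will depend on $m$. Call $z\in\R^m$ \emph{heavy} if $\mu(4B\cap\{|v-z|<\ell\})>\eta\mu(4B)$. A set of heavy points at mutual distances at least $2\ell$ has at most $n_0$ elements. Let $Z$ be a maximal such set.

If $\dist(z,Z)\geq2\ell$, then $z$ is not heavy. Lemma~\ref{small}, applied to $(\ell-|v-z|)_+$ on the pair of balls $2B$ and $4B$, then gives
\[
\mu(2B\cap\{|v-z|<\ell/2\})\lesssim r_B^2\ell^{-2}\int_{4B\cap\{|v-z|<\ell\}}|\nabla v|^2 .
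\]
Integrating over all such $z$ with respect to Lebesgue measure, we obtain
\[
\mu(2B\cap\{\dist(v,Z)\geq3\ell\})\lesssim2^mA^{-2}\mu(2B).
\]
Choose $A$ so that the left-hand side is at most $\eta\mu(2B)$. In particular, $Z\neq\emptyset$. Lemma~\ref{small} now applies to $(\dist(v,Z)-3\ell)_+$ on $B$ and $2B$, and shows that $\fint_B\dist(v,Z)\lesssim\ell$. Both assertions follow by taking $C_m$ to be a large multiple of $A$.
\end{proof}

\section{Riesz transform bounds and Theorem~\ref{main}}\label{sec:riesz}

In this section we assume condition (iii) of Theorem~\ref{main}. Fix $0<\tau_0<\tau_1<\infty$. We call $F$ \emph{adapted} to an open set $O$ of finite measure if $\|F\|_\cC<\infty$ and $F$ vanishes outside $\widehat O\cap\{\tau_0<t\leq\tau_1\}$. Let $K$ be the least constant such that
\begin{equation}\label{K}
\|\nV\cS F\|_E\leq K\|F\|_\cC\,\mu(O)^{1/p}
\end{equation}
for all such $O$ and $F$.

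This constant is finite. Indeed, if $\|F\|_\cC\leq1$, then $|\cS F|\lesssim\tau_1$ and $|H\cS F|\lesssim1/\tau_0$ by Lemma~\ref{tent}. Also, $\cS F$ vanishes where $d(\cdot,O^c)<\tau_0/2$. Applying Lemma~\ref{LG} on balls of radius $\tau_0/100$ gives $K\lesssim\tau_1/\tau_0$. Our task is to prove the following.

\begin{prop}\label{uniform}
It holds that $K\lesssim1$, uniformly in $\tau_0$ and $\tau_1$.
\end{prop}

\subsection{A stopped gradient and a cancellation bound}\label{sec:T}
Fix an open set $O$ of finite measure and a scale function $s\geq\tau_0$. Let $\mathcal B$ consist of the balls in $\cW(s)$ that meet $\Sigma:=\{s\leq2d(\cdot,O^c)\}$. These balls lie in $O$, so
\begin{equation}\label{sumB}
\sum_{B\in\mathcal B}\mu(B)\lesssim\mu(O).
\end{equation}
We partition their union into measurable sets $P_B\subseteq B$, and write $s_B:=s(x_B)$ and $B^*:=B(x_B,s_B)$. For $w\in L^2$, the gradient stopped at scale $s$ is
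\[
Tw:=\sum_{B\in\mathcal B}\one_{P_B}\nV\varphi_{s_B}w .
\]
Lemma~\ref{LG} and \eqref{kernel} show that
\begin{equation}\label{Tloc}
\|\one_{P_B}Tw\|_E\lesssim\mu(B)^{1/p}s_B^{-1}\fint_{B^*}|w|.
\end{equation}

\begin{lem}\label{compare}
If $F$ is adapted to $O$ and $\|F\|_\cC\leq1$, then
\[
\|T\cS F-\nV\cS(F\one_{\{t>s(y)\}})\|_E\lesssim\mu(O)^{1/p}.
\]
\end{lem}
\begin{proof}
Let $u:=\cS F$ and $\tilde u:=\cS(F\one_{\{t>s(y)\}})$. By \eqref{kernel}, $\tilde u$ vanishes outside $\Sigma$. Fix $B\in\mathcal B$. Lemma~\ref{tent} gives $|u-\tilde u|\lesssim s_B$ and $|H\tilde u|\lesssim1/s_B$ on $2B$.

Splitting $F$ at the constant height $s_B$ gives $u=u_1+u_2$, where $|u_1|\lesssim s_B$ and $|Hu_2|\lesssim1/s_B$ on $M$. Since
\[
u_2-\varphi_{s_B}u_2=\int_0^{s_B}t\,(z^{-2}\psi^2)_tHu_2\,dt,
\]
we obtain $|u-\varphi_{s_B}u|\lesssim s_B$ and $|H\varphi_{s_B}u|\lesssim1/s_B$ from \eqref{kernel}. Hence $\|\nV(\varphi_{s_B}u-\tilde u)\|_B\lesssim1$ by Lemma~\ref{LG}. We conclude with \eqref{upper} and \eqref{sumB}.
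\end{proof}

For a ball $Q$, let $Q^\flat\subseteq2Q$ be the union of the sets $P_B$ with $x_B\in Q$ and $8s_B\leq r_Q$. The next lemma is our counterpart of the cancellation bound in \cite{DM}. The unknown constant $K$ appears in it only with the factor $\gamma$, which will be small.

\begin{lem}\label{cancel}
Let $Q$ be a ball of radius $r\leq\tau_1$ and let $w\in\cV\cap L^\infty$. If $\fint_{B(y,t)}|\nV\Pi_Qw|^2\leq\gamma^2$ whenever $t\geq s(y)$, then
\[
\|\one_{Q^\flat}Tw\|_E\lesssim\big((K+1)\gamma+r^{-1}\|w\|_\infty\big)\mu(Q)^{1/p}.
\]
\end{lem}
\begin{proof}
We may assume that $Q^\flat\neq\emptyset$. Let $b:=\Pi_Qw$ and $h:=w-b$. By Lemma~\ref{local}.(iii), we have $Th=\nV h$ on $Q^\flat$. Condition (iii) and \eqref{proj} give $\|\nV h\|_{2Q}\lesssim r^{-1}\|w\|_\infty$.

To estimate $Tb$, we define
\[
G(y,t):=t^{-1}\psi_tb(y)\one_{\{s(y)<t\leq r\}},\qquad \tilde b:=\cS G+\varphi_rb .
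\]
If $G$ does not vanish on a box $B'\times(0,r_{B'}]$, then $s(y)<r_{B'}$ for some $y\in B'$, so $\fint_{2B'}|\nV b|^2\lesssim\gamma^2$. Lemma~\ref{local}.(i) thus gives $\|G\|_\cC\lesssim\gamma$, and $G$ is adapted to $6Q$. Since $Q^\flat\neq\emptyset$, we also have $\fint_{4Q}|\nabla b|^2\lesssim\gamma^2$. By \eqref{FK} and \eqref{kernel}, it follows that $|\varphi_rb|+r^2|H\varphi_rb|\lesssim\gamma r\one_{5Q}$. Therefore \eqref{K} and Lemma~\ref{LG} yield
\[
\|\nV\tilde b\|_E\lesssim(K+1)\gamma\mu(Q)^{1/p}.
\]

Finally, let $B$ be one of the balls in the definition of $Q^\flat$. By \eqref{repro},
\[
\varphi_{s_B}b-\tilde b=\cS\Big(t^{-1}\psi_tb\,\big(\one_{\{s_B<t\leq r\}}-\one_{\{s(y)<t\leq r\}}\big)\Big).
\]
A point $(y,t)$ contributes on $2B$ only if $t$ lies between $s_B$ and $s(y)$ and $d(y,x_B)\leq s_B/50+t/4$. This forces $s_B/2\leq t\leq2s_B$ and $y\in B(x_B,t)$. At these points $|t^{-1}\psi_tb(y)|\lesssim\gamma$, by Lemma~\ref{local}.(ii). Consequently,
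\[
|\varphi_{s_B}b-\tilde b|+s_B^2|H(\varphi_{s_B}b-\tilde b)|\lesssim\gamma s_B\quad\text{on }2B.
\]
Lemma~\ref{LG} and \eqref{upper} now give $\|\one_{Q^\flat}(Tb-\nV\tilde b)\|_E\lesssim\gamma\mu(Q)^{1/p}$.
\end{proof}

\subsection{Separating the steps}
We next construct the functions to which Lemma~\ref{cancel} will be applied. The function $\Phi$ below removes the large gaps in a finite set of values, and each $\Psi_i$ records one of those gaps.

\begin{lem}\label{fold}
Let $\eps\in(0,\frac1{100}]$ and $\sigma>0$, and let $Q$ be a ball of radius $\eps\sigma$. Let $v\in\mathsf D(H)$ satisfy $|Hv|\lesssim1/\sigma$ on $4Q$. Let $Y\subset\R$ contain $0$ and have at most $n_0+1$ points. Then there are $1$-Lipschitz functions $\Phi,\Psi_1,\dots,\Psi_m$ on $\R$, with $0\leq m\leq n_0$, and numbers $c_i$ with $|c_i|\leq\max_{y\in Y}|y|$, such that:
\begin{enumerate}
\item these functions vanish at $0$ and are bounded by $C_\eps\sigma$;
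\item if $\dist(a,Y)\leq\sigma$, then $\Psi_i(a)\in\{0,\sigma\}$ and $a=\Phi(a)+\sigma^{-1}\sum_ic_i\Psi_i(a)$;
\item if $w=\Phi(v)$ or $w=\Psi_i(v)$, then $\|\nV\Pi_Qw\|_2^2\lesssim\eps^2\int_{4Q}(1+|\nV v|^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $L>0$, let
\[
I(L):=\int_{4Q}\Big(\one_{\{L<\dist(v,Y)<2L\}}|\nabla v|^2+\one_{\{|v|>L\}}LV|v|\Big).
\]
We have $\sum_{k\geq0}I(2^k\sigma/\eps)\leq2\int_{4Q}|\nV v|^2$. We can thus fix $L=2^k\sigma/\eps$, with $0\leq k\leq\eps^{-2}$, such that $I(L)\leq2\eps^2\int_{4Q}|\nV v|^2$. Define $\Phi$ by
\[
\Phi(0):=0,\qquad\Phi'(a):=\min\{1,(2-\dist(a,Y)/L)_+\}.
\]
Then $|\Phi|\lesssim L$, $|\Phi(a)|\leq|a|$, and $\Phi(a)=a$ for $|a|\leq L$.

Let $(y_i,y_i')$ be the bounded components of $\R\setminus Y$ of length greater than $2L$. We set
\[
\Psi_i(a):=\frac\sigma L\Big|\int_0^a\one_{(y_i+L/2,\;y_i+3L/2)}\Big|,\qquad
c_i:=\pm\int_{y_i}^{y_i'}(1-\Phi'),
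\]
with the positive sign if $y_i\geq0$ and the negative sign otherwise. Property (i) is clear.

The function $1-\Phi'$ is supported in the intervals $(y_i+L/2,\,y_i'-L/2)$, and $\Psi_i'$ vanishes outside the $i$-th of them. If $\dist(a,Y)\leq\sigma\leq L/2$, then each such interval either lies between $0$ and $a$ or is disjoint from that segment. This proves (ii).

For (iii), let $b:=\Pi_Qw$. If $w=\Psi_i(v)$, then $|\nV w|\leq\eps|\nV v|$ and we use \eqref{proj}. If $w=\Phi(v)$, then $|b|\lesssim L$ by \eqref{proj}, so $\Phi'(v)b\in\cV$. The product rule gives
\[
\|\nV b\|_2^2=\fh(\Phi(v),b)=\int(Hv)\Phi'(v)b-\int b\,\nabla v\cdot\nabla(\Phi'(v))+\int V\big(\Phi(v)-v\Phi'(v)\big)b .
\]
By \eqref{FK}, the first integral is $\lesssim\sigma^{-1}\|b\|_1\lesssim\eps\mu(Q)^{1/2}\|\nabla b\|_2$. The other two are $\lesssim I(L)$, and (iii) follows.
\end{proof}

\subsection{The Carleson estimate -- Proof of Proposition~\ref{uniform}}

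\begin{proof}[Proof of Proposition~\ref{uniform}]
Let $F$ be adapted to $O$ with $\|F\|_\cC\leq1$. Fix $\beta\in(\frac1p,\frac12)$. Let $N$ be a large integer and $\delta:=N^{-\beta}$. The parameter $\eps\in(0,\frac1{100}]$ will be chosen after $N$.

\step1 We cut $F$ into layers. For $y\in M$ and $t\geq0$, let
\[
\Lambda(y,t):=\iint_{\{d(y,z)<\tau-t\}}|F(z,\tau)|^2\frac{d\mu(z)\,d\tau}{\mu(B(z,\tau))\,\tau}.
\]
This is finite, continuous and non-increasing in $t$, and $\Lambda(y',t+d(y,y'))\leq\Lambda(y,t)$. Hence
\[
\rho_0:=d(\cdot,O^c),\qquad\rho_j(y):=\min\{t\geq0:\Lambda(y,t)\leq j\delta^2\}\quad(1\leq j\leq N)
\]
are scale functions. They satisfy $\rho_N\leq\dots\leq\rho_1\leq\min\{\rho_0,\tau_1\}$ and
\begin{equation}\label{incr}
\Lambda(y,\rho_j(y))-\Lambda(y,\rho_{j-1}(y))\leq\delta^2 .
\end{equation}
Lemma~\ref{tent}.(i) gives $\int\Lambda(y,0)\,d\mu(y)\lesssim\mu(O)$, so the open set $O_N:=\{\rho_N>0\}$ satisfies
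\begin{equation}\label{ON}
\mu(O_N)\lesssim N^{2\beta-1}\mu(O).
\end{equation}
Let $F_j:=F\one_{\{\rho_j(y)<t\leq\rho_{j-1}(y)\}}$ and $v_j:=\cS F_j$. By Lemma~\ref{tent},
\begin{equation}\label{vj}
|v_j|\lesssim\rho_{j-1},\qquad|Hv_j|\lesssim1/\rho_j,\qquad\sum_j\|\nV v_j\|_2^2\lesssim\mu(O).
\end{equation}

\step2 We choose the stopping scale $s$. Let $\cW_j:=\cW(\rho_j,\eps)$, and regard these families as disjoint index sets. For $Q\in\cW_j$, let $\sigma_Q:=\rho_j(x_Q)$. Apply Proposition~\ref{clusters} to $v_j$ on $2Q$. Move each resulting value to the nearest point of $\{a:|a|\leq\|v_j\|_{L^\infty(2Q)}\}$, and add the value $0$. This produces a set $Y_Q$ with
\begin{equation}\label{YQ}
\fint_{2Q}\dist(v_j,Y_Q)\lesssim r_Q\Big(\fint_{8Q}|\nabla v_j|^2\Big)^{1/2},\qquad\max_{y\in Y_Q}|y|\lesssim\rho_{j-1}(x_Q).
\end{equation}
Lemma~\ref{fold}, applied to $v_j$, $\sigma_Q$ and $Y_Q$, provides $\Phi^Q$, $\Psi_i^Q$ and $c_i^Q$. Let $\mathcal T(Q)$ consist of the functions $\Phi^Q(v_j)$ and $\Psi_i^Q(v_j)$, and set
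\[
g:=\sum_j|\nV v_j|^2+\eps^{-2}\sum_j\sum_{Q\in\cW_j}\sum_{w\in\mathcal T(Q)}|\nV\Pi_Qw|^2 .
\]
By Lemma~\ref{fold}.(iii), \eqref{vj} and bounded overlap, $\|g\|_1\lesssim N\mu(O)$. We define
\[
\Omega:=\{\cM g>N^2\},\qquad s:=\max\{d(\cdot,\Omega^c),\tau_0\}.
\]
If $t\geq s(y)$, then $B(y,2t)$ meets $\Omega^c$. Together with the maximal theorem, this gives
\begin{equation}\label{good}
\mu(\Omega)\lesssim N^{-1}\mu(O),\qquad\fint_{B(y,t)}g\lesssim N^2\quad\text{for }t\geq s(y).
\end{equation}
Let $T$ be the operator of Section~\ref{sec:T} for this $s$. Lemma~\ref{cancel} applies with $\gamma\simeq\eps N$, so
\begin{equation}\label{testbound}
\|\one_{Q^\flat}Tw\|_E\lesssim(\eps NK+C_{N,\eps})\mu(Q)^{1/p}\qquad(Q\in\cW_j,\ w\in\mathcal T(Q)).
\end{equation}

\step3 We prove that each layer satisfies
\begin{equation}\label{layer}
\|Tv_j\|_E\lesssim(\delta K+1)\mu(O)^{1/p}.
\end{equation}
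By Lemma~\ref{compare}, it suffices to bound $\nV\cS(F_j\one_{\{t>s(y)\}})$. Write $F_j\one_{\{t>s(y)\}}=F'+F''$, where $F'$ is the part with $t>2\rho_j(y)$.

If $F'(z,\tau)\neq0$ and $d(x,z)<\tau/4$, then
\[
\rho_j(x)+d(x,z)\leq\rho_j(z)+2d(x,z)<\tau\leq\rho_{j-1}(x)+d(x,z).
\]
It follows from \eqref{incr} that, for every $x$,
\[
\iint_{\{d(x,z)<\tau/4\}}|F'(z,\tau)|^2\frac{d\mu(z)\,d\tau}{\mu(B(z,\tau))\,\tau}\leq\delta^2 .
\]
Averaging in $x$ over the double of any ball gives $\|F'\|_\cC\lesssim\delta$, and we apply \eqref{K} to $F'$.

For the other part, Lemma~\ref{tent} gives $|\cS F''|\lesssim\rho_j$ and $|H\cS F''|\lesssim1/\rho_j$. Lemma~\ref{LG} on the balls of $\cW(\rho_j)$ then yields $\|\nV\cS F''\|_E\lesssim\mu(O)^{1/p}$. This proves \eqref{layer}.

\step4 We express the layers in terms of step functions. Fix $B\in\mathcal B$ and let $x:=x_B$. We call a function $X$ on $P_B$ an \emph{error} if $\|\one_{P_B}X\|_E\leq C_{N,\eps}\mu(B)^{1/p}$.

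The indices $j\geq1$ with $\eps\rho_j(x)\geq10s_B$ form a possibly empty range $1,\dots,J$. If $j\geq J+2$, then $|v_j|\lesssim s_B/\eps$ on $B^*$ by \eqref{vj}, so $Tv_j$ is an error by \eqref{Tloc}. For $j\leq J$, choose $Q_j\in\cW_j$ containing $x$. Then $r_{Q_j}\geq8s_B$, so $P_B\subseteq Q_j^\flat$.

Apply Proposition~\ref{clusters} to $v:=(v_1,\dots,v_N)$ on $B^*$. We obtain $Z\subset\R^N$, and $\lambda\leq C_Ns_B$ by \eqref{good}. Partition $B^*$ into measurable sets $U_z$, $z\in Z$, on which $z$ is a nearest point of $Z$ to $v$. By \eqref{Tloc}, for every $1$-Lipschitz function $\Theta$ with $\Theta(0)=0$,
\begin{equation}\label{stepfn}
T\Theta(v_j)-\sum_{z\in Z}\Theta(z_j)\,T\one_{U_z}\quad\text{is an error.}
\end{equation}

We claim that, if $\eps$ is small enough in terms of $N$, then
\begin{equation}\label{near}
\dist(z_j,Y_{Q_j})\leq\sigma_{Q_j}\qquad(z\in Z,\ j\leq J).
\end{equation}
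To see this, write $Q=Q_j$, $r=r_Q$ and $w:=\dist(v_j,Y_Q)$. Since $0\in Y_Q$, we have $w\in\cV$ and $|\nV w|^2\leq g$. By \eqref{repro},
\[
w=\varphi_rw+\int_0^{4s_B}\psi_t^2w\,\frac{dt}t+\int_{4s_B}^r\psi_t^2w\,\frac{dt}t .
\]
We estimate these terms on $4B^*$, using \eqref{good} each time. The first is $\lesssim\fint_{2Q}w\lesssim Nr$, by \eqref{kernel} and \eqref{YQ}. The second has $L^2$-average $\lesssim Ns_B$, by Lemma~\ref{local}.(i) and the Cauchy--Schwarz inequality. The third is $\lesssim Nr$, by Lemma~\ref{local}.(ii) on the balls $B(x,t)$. Proposition~\ref{clusters}.(ii) now gives
\[
\dist(z_j,Y_Q)\leq\lambda+\eta^{-1}\fint_{4B^*}w\leq C_Nr=C_N\eps\sigma_Q,
\]
which proves \eqref{near}.

Lemma~\ref{fold}.(ii) therefore applies at each $z_j$. Let $U_{j,i}$ be the union of the sets $U_z$ for which $\Psi_i^{Q_j}(z_j)\neq0$. Using \eqref{stepfn} with $\Theta$ equal to $\Psi_i^{Q_j}$, $\Phi^{Q_j}$ and the identity, we obtain for $j\leq J$ that
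\begin{align}
\sigma_{Q_j}T\one_{U_{j,i}}&=T\Psi_i^{Q_j}(v_j)+\text{error},\label{id1}\\
Tv_j&=T\Phi^{Q_j}(v_j)+\sum_ic_i^{Q_j}\,T\one_{U_{j,i}}+\text{error}.\label{id2}
\end{align}

\step5 We count the layers that bring a new step. Call $j\leq J$ \emph{new} if some $U_{j,i}$ differs from every $U_{j',i'}$ with $j'<j$. There are at most $2^{n_0}$ unions of the sets $U_z$, so at most $2^{n_0}$ indices are new.

Suppose that $j\leq J$ is not new. Each $U_{j,i}$ then equals some $U_{j',i'}$ with $j'\leq j-1$, and \eqref{YQ} gives
\[
|c_i^{Q_j}|\lesssim\rho_{j-1}(x)\leq\rho_{j'}(x)\lesssim\sigma_{Q_{j'}}.
\]
Thus \eqref{id1} for the earlier index $j'$ controls the corresponding term in \eqref{id2}. The new indices and the index $J+1$ are estimated by a maximum. Altogether, on $P_B$,
\[
\sum_{j=1}^N|Tv_j|\leq(2^{n_0}+1)\max_j|Tv_j|+C_N\sum_{j=1}^N\sum_{Q\in\cW_j}\sum_{w\in\mathcal T(Q)}\one_{Q^\flat}|Tw|+\text{error}.
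\]
This holds for every $B\in\mathcal B$. We take quasinorms and use \eqref{upper} together with \eqref{layer}, \eqref{testbound} and \eqref{sumB}, respectively, for the three terms. The result is
\begin{equation}\label{sum}
\Big\|\sum_jTv_j\Big\|_E\leq\big(CN^{1/p-\beta}K+C_N\eps K+C_{N,\eps}\big)\mu(O)^{1/p},
\end{equation}
where $C$ is independent of $N$ and $\eps$.

\step6 We absorb the terms containing $K$. We have
\[
F=F\one_{\{t\leq\max(s(y),\rho_N(y))\}}+\Big(\sum_jF_j\Big)\one_{\{t>s(y)\}}.
\]
Since $F$ vanishes for $t\leq\tau_0$, the first term is adapted to $\Omega\cup O_N$. This set has measure $\lesssim N^{2\beta-1}\mu(O)$ by \eqref{ON} and \eqref{good}. We apply \eqref{K} to the first term, and Lemma~\ref{compare} and \eqref{sum} to the second. Taking the supremum over $F$ and $O$, we obtain
\[
K\leq C\big(N^{(2\beta-1)/p}+N^{1/p-\beta}\big)K+C_N\eps K+C_{N,\eps}.
\]
Both powers of $N$ are negative. We choose $N$ and then $\eps$ so that the coefficient of $K$ on the right is at most $\frac12$. As $K<\infty$, this gives $K\leq2C_{N,\eps}$. None of these choices depends on $\tau_0$ or $\tau_1$.
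\end{proof}

\subsection{Lorentz space bounds -- Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{easy}, it remains to prove that (iii) implies (i). Suppose first that $|f|\leq\one_A$ with $\mu(A)<\infty$. Let
\[
F(\cdot,t):=c\,\one_{(\tau_0,\tau_1]}(t)\,\psi_tf,\qquad c^{-1}:=\int_0^\infty\psi^2\,dt .
\]
By the spectral theorem, $\nV\cS F\to R_Hf$ in $L^2$ as $\tau_0\to0$ and $\tau_1\to\infty$.

Let $O_k:=\{\cM\one_A>2^{-k}\}$, so that $O_0=\emptyset$ and $\mu(O_k)\lesssim2^k\mu(A)$. If $F(y,t)\neq0$, then $B(y,t)$ meets $A$ in positive measure, so $(y,t)\in\widehat O_k$ for some $k$. Hence $F=\sum_{k\geq1}F^k$ in $L^2(\frac{d\mu\,dt}t)$, where $F^k:=F\one_{\widehat O_k\setminus\widehat O_{k-1}}$.

If $F^k$ does not vanish on $B\times(0,r_B]$, then $2B$ meets $O_{k-1}^c$. In that case \eqref{kernel} and the spectral theorem give
\[
\int_0^{r_B}\!\!\int_B|F|^2\,\frac{d\mu\,dt}t\lesssim\mu(A\cap2B)\lesssim2^{-k}\mu(B).
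\]
Thus $\|F^k\|_\cC\lesssim2^{-k/2}$. Proposition~\ref{uniform} and the Fatou property now yield
\[
\|R_Hf\|_E\lesssim\sum_{k\geq1}2^{-k/2}2^{k/p}\mu(A)^{1/p}\lesssim\mu(A)^{1/p}.
\]
For general $f\in L^{p,1}\cap L^2$, we apply this on the sets $\{2^{m-1}<|f|\leq2^m\}$ and use that $\sum_{m\in\mathbb Z}2^m\mu(\{|f|>2^{m-1}\})^{1/p}\simeq\|f\|_{L^{p,1}}$.
\end{proof}

\section{Sharpness and curvature -- Proposition~\ref{sharp} and Corollary~\ref{curv}}\label{sec:examples}

\begin{proof}[Proof of Proposition~\ref{sharp}]
We have $\mu(B(x,r))\simeq r(1+|x|+r)^{p-1}$, so (D) holds. If $r\leq(1+|x|)/2$, then the density is comparable to a constant on $B(x,r)$ and \eqref{FK} is elementary. Otherwise $\mu(B(x,r))\simeq r^p$, and \eqref{FK} follows from $\|w\|_{2p/(p-2)}\lesssim\|w'\|_2$, which is the Hardy--Bliss inequality on each half-line. Hence (UE) holds.

Weak solutions have the form $h=a+bh_0$, where $h_0(x):=\int_0^x(1+y^2)^{-(p-1)/2}dy$. Since $p>2$, the odd function $h_0$ is bounded and $h_0'\in L^p(\mu)$. We verify Theorem~\ref{main}.(iii) with $E=L^p$ on a ball $B$ of radius $r$.

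If $r\leq1$ or $\dist(0,B)\geq r/4$, then $h_0'$ is comparable to a constant on $B$, so $r|h'|\lesssim\fint_B|h|$ there. Otherwise $2B\supseteq[-r/2,r/2]$ and $\mu(B)\simeq r^p$, so $r\|h'\|_B\lesssim|b|\lesssim\fint_{2B}|h|$. This proves $(G_p)$.

Now let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and set $u_k:=\chi(2^{-k}\cdot)h_0$ for $k\geq1$. Then $|u_k|+4^k|\Delta u_k|\lesssim1$, with support of measure $\simeq2^{kp}$. The moment inequality gives
\[
\|\Delta^{1/2}u_k\|_a\lesssim\|u_k\|_a^{1/2}\|\Delta u_k\|_a^{1/2}\lesssim2^{k(p/a-1)}\qquad(a\in\{2,2p\}).
\]
By the $J$-method for the couple $(L^2,L^{2p})$ \cite[Chapters~3 and~5]{BL}, the function $f_m:=\sum_{k=1}^m\Delta^{1/2}u_k$ satisfies $\|f_m\|_{L^{p,q}}\leq C_qm^{1/q}$. However, $|R_Hf_m|=mh_0'\gtrsim m$ on $[-1,1]$, so no bound from $L^{p,q}$ to $L^{p,\infty}$ holds when $q>1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{curv}]
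Let $h$ be a weak solution in $2B$, let $x\in B$, and set $\ell:=\frac14\min\{\rho(x),r_B\}$. Then $\mathrm{Ric}\geq-C\ell^{-2}$ on $B(x,\ell)\subseteq\frac32B$. The Cheng--Yau estimate \cite{CY} gives $|\nabla h(x)|\lesssim\ell^{-1}\sup_{B(x,\ell)}|h|$, with a constant that also depends on $\dim M$. By Lemma~\ref{local}.(iii) and \eqref{kernel}, it follows that
\[
|\nabla h(x)|\lesssim\Big(\frac1{r_B}+\frac1{\rho(x)}\Big)\fint_{2B}|h|.
\]
The assumption on $1/\rho$ now gives condition (iii) of Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACDH} P. Auscher, T. Coulhon, X. T. Duong and S. Hofmann. Riesz transform on manifolds and heat kernel regularity. \emph{Ann. Sci. \'Ecole Norm. Sup.} 37 (2004), 911--957.
\bibitem{BL} J. Bergh and J. L\"ofstr\"om. \emph{Interpolation Spaces}. Springer, 1976.
\bibitem{BF} F. Bernicot and D. Frey. Riesz transforms through reverse H\"older and Poincar\'e inequalities. \emph{Math. Z.} 284 (2016), 791--826.
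\bibitem{Carron} G. Carron. Riesz transform on manifolds with quadratic curvature decay. \emph{Rev. Mat. Iberoam.} 33 (2017), 749--788.
\bibitem{CCH} G. Carron, T. Coulhon and A. Hassell. Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends. \emph{Duke Math. J.} 133 (2006), 59--93.
\bibitem{CDLY} P. Chen, X. T. Duong, J. Li and L. Yan. Riesz transforms on complete Riemannian manifolds for $p>2$. arXiv:2611.35488.
\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li. The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds. arXiv:2609.23503.
\bibitem{CY} S. Y. Cheng and S. T. Yau. Differential equations on Riemannian manifolds and their geometric applications. \emph{Comm. Pure Appl. Math.} 28 (1975), 333--354.
\bibitem{CMS} R. R. Coifman, Y. Meyer and E. M. Stein. Some new function spaces and their applications to harmonic analysis. \emph{J. Funct. Anal.} 62 (1985), 304--335.
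\bibitem{CD} T. Coulhon and X. T. Duong. Riesz transforms for $1\leq p\leq2$. \emph{Trans. Amer. Math. Soc.} 351 (1999), 1151--1169.
\bibitem{CJKS} T. Coulhon, R. Jiang, P. Koskela and A. Sikora. Gradient estimates for heat kernels and harmonic functions. \emph{J. Funct. Anal.} 278 (2020), 108398.
\bibitem{CS} T. Coulhon and A. Sikora. Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem. \emph{Proc. Lond. Math. Soc.} 96 (2008), 507--544.
\bibitem{Dav} E. B. Davies. Non-Gaussian aspects of heat kernel behaviour. \emph{J. London Math. Soc.} 55 (1997), 105--125.
\bibitem{DM} A. Dumont and A. J. Morris. Boundary value problems and Hardy spaces for singular Schr\"odinger equations with block structure. arXiv preprint, 2024.
\bibitem{Gri} A. Grigor'yan. \emph{Heat Kernel and Analysis on Manifolds}. American Mathematical Society, 2009.
\bibitem{He1} D. He. Endpoint estimates for Riesz transform on manifolds with ends. \emph{Ann. Mat. Pura Appl.} 204 (2025).
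\bibitem{He2} D. He. On the Riesz transform and its reverse inequality on manifolds with quadratically decaying curvature. arXiv preprint, 2025.
\bibitem{Jiang} R. Jiang. Riesz transform via heat kernel and harmonic functions on non-compact manifolds. \emph{Adv. Math.} 377 (2021), 107464. arXiv:1710.00518.
\bibitem{Lep} D. L\'epingle. La variation d'ordre $p$ des semi-martingales. \emph{Z. Wahrsch. Verw. Gebiete} 36 (1976), 295--316.
\bibitem{Menne} U. Menne. Weakly differentiable functions on varifolds. \emph{Indiana Univ. Math. J.} 65 (2016), 977--1088.
\bibitem{SC} L. Saloff-Coste. \emph{Aspects of Sobolev-Type Inequalities}. Cambridge University Press, 2002.
\bibitem{SS} H. Sharma and A. Sikora. Vertical maximal functions on manifolds with ends. arXiv:2303.17721.
\end{thebibliography}
\end{document}
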